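\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Up}{|{\Uparrow}\rangle}
\newcommand{\Dn}{|{\Downarrow}\rangle}

\begin{document}

\title{Maximal entanglement of an unknown number of Bose condensed atoms in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the pair coupling $\chi(J_x^2-J_y^2)$, assisted by global Rabi pulses, can turn a two mode condensate into a Greenberger-Horne-Zeilinger (GHZ) state without knowledge of the atom number $N$. For any range $N_0\le N\le N_1$, however wide, we construct one pulse sequence that works for every $N$ in the range, even or odd. Its duration is $O[\ln N_0/(\chi N_0)]$ and its error is $O(N_0^{-c})$, with $c>0$ and with constants independent of $N_1$. This order of the duration is optimal even when $N$ is known. The reversed sequence converts the GHZ coherence into the sign of the population difference.
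\end{abstract}

\pacs{03.65.Ud, 03.67.Bg, 03.75.Gg}

\maketitle

\section{Introduction}

A GHZ state of $N$ atoms is an equal superposition of all atoms in one internal state and all atoms in another. It attains the Heisenberg limit in interferometry. A condensate offers many identical atoms from which to build it, but these atoms cannot be addressed one by one, and their number changes from shot to shot.

M{\o}lmer and S{\o}rensen showed that the interaction $\chi J_x^2$ creates a GHZ state at $\chi t=\pi/2$ \cite{molmer}. This time does not decrease with $N$, and the state depends on the parity of $N$. Zhang, Helmerson, and You \cite{zhang,helmerson} obtained the two-axis coupling $\chi(J_x^2-J_y^2)$ \cite{kitagawa} from a Raman process through a molecular level. They found numerically a GHZ overlap of about 50\%, and analyzed the detection of GHZ states by time reversal. They left open the dependence on parity and the average over a distribution of atom numbers.

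Much faster schemes have since been found for a known $N$. Zhang, Hu, and Liu obtained GHZ-like states at $\chi t\sim\ln N/N$ \cite{xyz}. Yin encoded a control qubit into a GHZ state in time $O(\ln^2N/N)$, with numerical evidence of high fidelity \cite{yin1}. He later proved a polynomially small error in time $N^{-1+\delta}$, using interactions among more than two atoms \cite{yin2}. The best rigorous result we know for two-body interactions is that of Shou, Mooney, Upadhyaya, and Gorshkov \cite{shou}. Their encoding takes the optimal time $O(\ln N/N)$ and has infidelity $O[(\ln\ln N)^3/\ln^4N]$. It uses a control qubit and two separately addressed registers of known size.

These schemes amplify a small signal by a factor exponential in $N\chi t$. A fixed relative error in $N$ changes that factor by a power of $N$. Tolerance to number fluctuations has been obtained with slower methods, such as adiabatic passage \cite{unanyan}. Wen and Liu recently optimized pulses of duration $\chi t\propto N^{-2/3}$, and found numerically that a pulse designed for 150 atoms keeps a fidelity of 0.99 from 138 to 162 atoms \cite{wen}.

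Here we prove that the optimal order of the time can be reached for an arbitrarily wide range of $N$ at once, with collective control only and with a polynomially small error. We borrow several ideas. The use of squeezing to amplify small operations, and the refocusing of two separated packets, follow Ref.~\cite{yin1}. A continuum approximation controlled by Duhamel's formula appears in Ref.~\cite{shou}. We also use Fourier synthesis of compensating pulses \cite{khaneja}, control by phases and coordinate changes \cite{beauchard}, and amplitude amplification \cite{brassard}.

Section~\ref{s:model} defines the model and states the result. Sections~\ref{s:rotor} and \ref{s:optics} construct elementary operations that do not depend on $N$ within a window $n\le N\le5n$. Section~\ref{s:window} builds a GHZ gate from them, and Sec.~\ref{s:all} joins many windows together. We then discuss detection, and end with the limitations of the scheme.

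\section{The two mode model with Rabi pulses}
\label{s:model}

The $N$ atoms share one motional mode and form a spin $\vec J$ of length $j=N/2$. With $\hbar=1$, the Hamiltonian is
\begin{equation}\label{H}
H(t)=\chi(t)Q+\vec h(t)\cdot\vec J,\qquad Q=J_x^2-J_y^2,
\end{equation}
where $0\le\chi(t)\le\chi$. In the notation of Ref.~\cite{zhang}, $\chi=\Omega_R/2$. As in Refs.~\cite{yin1,shou}, the one-body field is unrestricted, so rotations take no time. A rotation by $\pi/2$ about $z$ reverses the sign of $Q$. Every sequence therefore has an exact inverse of the same duration.

Let $\mathcal C_N$ be the span of $\Up=|{\uparrow}\rangle^{\otimes N}$ and $\Dn=|{\downarrow}\rangle^{\otimes N}$, and let $X,Y,Z$ be the Pauli matrices in this basis.

\textbf{Main result.} \emph{There are absolute constants $C,c>0$ with the following property. For any $2\le N_0\le N_1$ and $|\theta|\le\pi$, there is one sequence of the form (\ref{H}), of duration}
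\begin{equation}\label{time}
t_{\rm tot}\le C\,\frac{\ln N_0}{\chi N_0},
\end{equation}
\emph{whose evolution operator $U$ satisfies}
\begin{equation}\label{main}
\|U\psi-e^{-i\theta Y}\psi\|\le CN_0^{-c}
\end{equation}
\emph{for every $N$ in $[N_0,N_1]$ and every normalized $\psi\in\mathcal C_N$.}

For $\theta=\pi/4$, the state $\Up$ becomes $(\Up+\Dn)/\sqrt2$. Neither the relative phase nor the overall phase depends on $N$.

The pulses are necessary. Let $c_\uparrow$ and $c_\downarrow$ be the amplitudes of $e^{-i\chi tQ}\Up$ on $\Up$ and $\Dn$. The matrix $Q$ is real and changes $J_z$ by $\pm2$. Hence $c_\downarrow=0$ for odd $N$, and both amplitudes are real when 4 divides $N$. By spin flip symmetry, $c_\uparrow\pm c_\downarrow$ are diagonal elements of a unitary matrix. In both cases the GHZ fidelity is thus at most $(|c_\uparrow|+|c_\downarrow|)^2/2\le1/2$ at all times. This includes the example $N=500$ of Ref.~\cite{zhang}.

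The order of Eq.~(\ref{time}) cannot be improved. Bounds of this type are known \cite{yin1}, and the derivation for our model is short. Let $C_{ab}$ be the symmetrized covariance matrix of $\vec J$, with trace $\mathcal V=j(j+1)-|\langle\vec J\rangle|^2$. The field does not change $\mathcal V$, and the Heisenberg equations give
\begin{equation}
\dot{\mathcal V}=4\chi(t)\big[\langle J_x\rangle C_{yz}+\langle J_y\rangle C_{xz}-2\langle J_z\rangle C_{xy}\big].
\end{equation}
Since $|C_{ab}|\le\mathcal V/2$ for $a\ne b$, we have $\dot{\mathcal V}\le\sqrt6\,\chi N\mathcal V$. Initially $\mathcal V=N/2$. A GHZ fidelity of at least $7/8$ forces $|\langle\vec J\rangle|\le j/\sqrt2$, and so $\mathcal V\ge N^2/8$. Therefore $t_{\rm tot}\ge\ln(N/4)/(\sqrt6\,\chi N)$, even for known $N$.

We now set $\chi=1$ and fix some conventions. The construction consists of blocks, each designed for a large number $n$. Constants in $O(\cdot)$ are absolute, and $\approx$ means equality in norm up to $O(n^{-c})$ for some absolute $c>0$. Errors of successive unitary steps add, so each step need only be checked on its ideal input.

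A \textbf{fast sequence} is independent of $N$, lasts $O(\ln n/n)$, and has $O(\ln n)$ segments. Each segment is a rotation, or an evolution under $Q+\vec h(t)\cdot\vec J$ in which the size and the total variation of $\vec h$ are $O(n)$. Inverses of fast sequences, and products of a fixed number of them, are fast.

We will use the Suzuki formula of fixed even order $r$ for $e^{-it(H_1+H_2)}$ \cite{suzuki}. It has a fixed number of factors $e^{-it'H_i}$ with $t'=O(t)$. Its error is $O(t^{r+1})$ times the largest norm of a nested commutator of $r+1$ of the $H_i$ \cite{childs}. Suppose that $N\le5n$ and that each $H_i$ is $n^2$ times a polynomial in $\vec J/n$ of degree at most two, with bounded coefficients. Those commutators are then $O(n^{r+2})$, and the error is
\begin{equation}\label{suz}
O\big[n\,(nt)^{r+1}\big].
\end{equation}
In particular, $3J_z^2-\vec J^{\,2}=(J_z^2-J_x^2)+(J_z^2-J_y^2)$ is a sum of two rotated copies of $Q$. Taking $r=20$ gives a fast sequence that equals
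\begin{equation}\label{t0}
e^{-it_0J_z^2},\qquad t_0=n^{-11/10},
\end{equation}
up to a phase and an error $O(1/n)$.

\section{Number independent squeezing of a quantum rotor}
\label{s:rotor}

Until the end of Sec.~\ref{s:window} we assume $n\le N\le5n$, and write
\begin{equation}
\ell=\frac{N+1}{2},\qquad \nu=\frac{N+1}{n}\in I=[1,6].
\end{equation}
The controls may depend on $n$, but not on $\nu$.

Identify the eigenstate $|m\rangle$ of $J_z$ with $e^{im\phi}/\sqrt{2\pi}$, and let $m$ run over all of $\mathbb Z+j$. Wave functions are periodic for even $N$ and antiperiodic for odd $N$. On this larger space we put $J_z=L=-i\partial_\phi$ and
\begin{equation}
J_+|m\rangle=\sqrt{\max\{\ell^2-(m+\tfrac12)^2,0\}}\;|m+1\rangle .
\end{equation}
The physical subspace $|m|\le j$ is invariant, so the enlargement does not change the dynamics. Outside this subspace we extend the gate (\ref{t0}) as $e^{-it_0L^2}$, with the same phase.

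The square root differs from $\ell$ by at most $(m+\frac12)^2/\ell$, so $J_+$ is close to $\ell e^{i\phi}$ for small $m$. The operators $\{J_z,J_y\}$ and $\{J_z,J_x\}$ are rotated copies of $Q$. In the scaled time $s=nt$, we compare
\[
\frac Hn=a_0J_z+\frac{a_1\{J_z,J_y\}+a_2\{J_z,J_x\}+2\beta_1J_y+2\beta_2J_x}{n}
\]
with the rotor Hamiltonian
\begin{equation}\label{rotor}
a_0L+\nu\,(a_1B_1+a_2B_2+\beta_1\sin\phi+\beta_2\cos\phi),
\end{equation}
where $B_1=\frac12\{L,\sin\phi\}$ and $B_2=\frac12\{L,\cos\phi\}$. Let $\|\psi\|_r=\|(1+|L|)^r\psi\|$, and let $\psi_s$ evolve under (\ref{rotor}). By Duhamel's formula, the true state differs from the rotor state by at most
\begin{equation}\label{duh}
\frac{O(1)}{n^2}\sum_{i=1,2}\int\big(|a_i|\,\|\psi_s\|_3+|\beta_i|\,\|\psi_s\|_2\big)\,ds .
\end{equation}
We call a state \textbf{tame} if $\|\psi\|_3=O(n^{1.8})$.

The coordinate $u=\tan(\phi/2)$, with $|\phi|<\pi$, identifies the space unitarily with $L^2(\mathbb R,du)$. With $p=-i\partial_u$ we have $L=(p+upu)/2$. The operators $L$, $B_1$, and $B_2$ generate the fractional linear maps of $u$ that belong to
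\[
\mathsf L=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\;
\mathsf B_1=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\;
\mathsf B_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For either parity of $N$, this defines a unitary representation $\mathsf M\mapsto\hat{\mathsf M}$ of $SL(2,\mathbb R)$. The operator $\hat{\mathsf M}^{-1}L\hat{\mathsf M}$ is a combination of $L,B_1,B_2$ with coefficients $O(\|\mathsf M\|^2)$. Hence
\begin{equation}\label{sob}
\|\hat{\mathsf M}\psi\|_3=O(\|\mathsf M\|^6)\,\|\psi\|_3 .
\end{equation}
We write $T(f)$, $T'(f)$, and $D(\rho)$ for the operators that represent $u\mapsto u+f$, $u\mapsto u/(1-fu)$, and $u\mapsto\rho u$. The dilation satisfies
\begin{equation}\label{dil}
D(\rho)^{-1}LD(\rho)=\tfrac12\,(p/\rho+\rho\,upu).
\end{equation}

Free two-axis twisting gives $D(e^{\nu s})$, which depends exponentially on $N$. We now replace this dependence by one of our choice. Call $f(\nu)$ \textbf{moderate} if it is real on $I$, and is holomorphic and bounded by a power of $n$ in a fixed complex neighborhood of $I$.

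\textbf{Claim 1.} \emph{Let $b=10^{-3}$. If $f$ is moderate and $|f|\le n^b$ on $I$, fast sequences realize $T(f)$ and $T'(f)$ on tame states with error $O(n^{-0.1})$. If also $f=O(\ln n)$ in a fixed complex neighborhood of $I$, the same holds for $D(e^f)$ on any $\psi$ such that $D(e^{vf})\psi$ is tame for $0\le v\le1$.}

To prove this, call a word any product of $O(\ln n)$ matrices taken from $e^{v\mathsf L}$, $e^{v\nu\mathsf B_i}$, and $\mathsf W^{\pm1}$. Here the numbers $v$ are bounded and independent of $\nu$, and
\begin{equation}
\mathsf W=\exp(\mathsf L+\nu\mathsf B_1/7).
\end{equation}
A word has moderate entries and describes a fast sequence. The powers of $\mathsf W$ are bounded on $I$. Since $\mathsf B_2$ anticommutes with $\mathsf L$ and $\mathsf B_1$,
\begin{equation}\label{cos}
\mathsf W^l\mathsf B_2\mathsf W^{-l}+\mathsf W^{-l}\mathsf B_2\mathsf W^{l}=2\cos(l\omega)\,\mathsf B_2,
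\end{equation}
with $\omega=\sqrt{1-\nu^2/49}$.

First let $f$ be moderate and $O(n^{-a})$ on $I$, for a fixed $a>0$. The variable $\cos\omega$ is a holomorphic coordinate near $I$, and maps $I$ onto an interval $I'\subset(0,1)$. We use two theorems of Bernstein \cite{walsh}. A function that is holomorphic and bounded by $K$ in a fixed neighborhood of $I'$ has polynomial approximations of degree $d$ with error $O(Ke^{-cd})$ on $I'$. A polynomial of degree $d$ that is bounded by 1 on $I'$ is bounded elsewhere by $\varrho^d$, where $\varrho$ is a fixed continuous function equal to 1 on $I'$.

It follows that a polynomial in $\cos\omega$ of degree $O(\ln n)$ approximates $f/\nu$ to $n^{-2a}$ on $I'$. This polynomial is $O(n^{-0.8a})$ on a fixed larger interval $I''$, and is polynomially bounded on $[-1,1]$. Multiply it by the Bernstein polynomial, on $[-1,1]$, of the indicator function of an interval strictly between $I'$ and $I''$. This factor takes values in $[0,1]$. By Hoeffding's inequality, a degree $O(\ln n)$ makes it equal to 1 on $I'$, and to 0 outside $I''$, up to any prescribed power of $1/n$. The product is then $O(n^{-0.8a})$ on all of $[-1,1]$, and so are its Fourier coefficients in $\omega$. We obtain, on $I$,
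\begin{equation}
\frac f\nu=\sum_{|l|\le d}c_l\cos l\omega+O(n^{-2a}),
\end{equation}
with $d=O(\ln n)$, $c_{-l}=c_l$, and $\sum|c_l|=O(n^{-3a/4})$. By Eq.~(\ref{cos}),
\begin{equation}
\prod_{l=-d}^{d}\mathsf W^le^{c_l\nu\mathsf B_2}\mathsf W^{-l}=1+f\mathsf B_2+O(n^{-3a/2}).
\end{equation}
After neighboring powers of $\mathsf W$ are combined, this is a word with bounded partial products.

Conjugation by $e^{\pi\mathsf L/2}$ and by $e^{\nu\mathsf B_1}$ turns $\mathsf B_2$ into $\mathsf B_1$ and into $\cosh\nu\,\mathsf B_2+\sinh\nu\,\mathsf L$. These three directions span the traceless matrices. Now let $\mathsf M=1+O(n^{-a})$ have moderate entries and unit determinant, so that ${\rm tr}(\mathsf M-1)=O(n^{-2a})$. Combining the three directions gives a word $\mathsf A$ with $\mathsf M\mathsf A^{-1}=1+O(n^{-3a/2})$. This remainder again has moderate entries. A fixed number of repetitions therefore gives a word equal to $\mathsf M+O(n^{-3})$, with bounded partial products.

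We reach large transformations by amplification:
\begin{equation}
T(f)=D(n^{2b\nu})\,T(fn^{-2b\nu})\,D(n^{-2b\nu}).
\end{equation}
The outer factors are free twisting. The matrix of the middle factor is $1+O(n^{-b})$, and has just been synthesized. Conjugation by a half turn gives $T'(f)$. For a dilation, split $e^f$ into a fixed number of equal factors $\rho^2$ with $n^{-b}\le\rho\le n^b$ on $I$. Each is obtained from a half turn and
\[
\begin{pmatrix}1&\rho\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1/\rho&1\end{pmatrix}
\begin{pmatrix}1&\rho\\0&1\end{pmatrix}
=\begin{pmatrix}0&\rho\\-1/\rho&0\end{pmatrix}.
\]
Within each such factor, all partial products are $O(n^{14b})$. By Eqs.~(\ref{duh}) and (\ref{sob}), the rotor approximation costs $O(n^{-0.2+84b}\ln n)$. The final matrix has relative error $O(n^{-2})$, which costs $O(n^{-2}\|\psi\|_1)$. Both are $O(n^{-0.1})$, and Claim 1 follows.

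\section{Lenses and phase plates}
\label{s:optics}

Two dilations turn a small rotation about $x$ into a \textbf{lens}. In the rotor model, if $4\alpha\ell\sigma^2\tau=1$,
\begin{equation}\label{lens}
D(\sigma)^{-1}e^{i\alpha\ell\cos\phi}D(\sigma)
=e^{i\alpha\ell}\exp\frac{-iu^2}{2\tau(1+\sigma^2u^2)} .
\end{equation}
The angle $\alpha$ must not depend on $\nu$, but Claim 1 allows $\sigma$ to do so. In the same way the gate (\ref{t0}) becomes a \textbf{free flight}. If $\varsigma^2=t_0/2\tau$,
\begin{equation}\label{flight}
D(\varsigma)^{-1}e^{-it_0L^2}D(\varsigma)
=e^{-i\tau(p+\varsigma^2upu)^2/2}.
\end{equation}
Without the corrections in $\sigma^2$ and $\varsigma^2$, a lens, a flight, and a second lens give
\begin{equation}\label{F}
F_\tau=e^{-iu^2/2\tau}e^{-i\tau p^2/2}e^{-iu^2/2\tau},
\end{equation}
whose kernel is $(2\pi i\tau)^{-1/2}e^{-iuu'/\tau}$. Thus $F=F_1$ is the Fourier transform, up to a phase.

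Fix a small constant $0<\eta\le b$, and put
\begin{equation}
k=\eta\ln n,\qquad\kappa=k/\nu .
\end{equation}
Call a state of bounded norm \textbf{confined} if $\|u\psi\|+\|p\psi\|=O(n^\eta)$.

\textbf{Claim 2.} \emph{If $\eta$ is small enough, fast sequences realize the following gates on confined states, with error $O(n^{-c})$ and up to a phase independent of the state. They are $F^{\pm1}$, the translations $T(f)$ with $f$ moderate and $|f|\le n^\eta$ on $I$, and the phase plates $e^{\pm i\Phi(u)}$ with $\Phi$ equal to any of}
\begin{equation}\label{plates}
\begin{gathered}
a\sgn u,\qquad a|u|,\qquad \kappa\sgn(u)\ln|u|,\\
\lambda\sgn(u)\cos(\kappa\ln|u|).
\end{gathered}
\end{equation}
\emph{Here $|a|\le n^\eta$ and $|\lambda|\le1$ are independent of $\nu$.}

We first cut off $\psi$ smoothly in $p$, and then in $u$, at the scale $n^{2\eta}$. This changes it by $O(n^{-\eta})$. Any product of $r$ factors $u$ or $p$ then gives a vector of norm $O(n^{2r\eta})$. The same bounds hold throughout the ideal evolution (\ref{F}) with $\tau=1$. By Eq.~(\ref{dil}),
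\[
\|D(\rho)\psi\|_3=n^{O(\eta)}(\rho+1/\rho)^3 .
\]
For small $\eta$, the translations follow from Claim 1.

For $F$ we take $\alpha=n^{10\eta-1}$, so that $\sigma^2=n^{-10\eta}/2\nu$. The strongest dilation is $\varsigma\sim n^{-0.55}$, so all dilated states are tame. The lens pulse contributes $n^{-2+O(\eta)}$ to Eq.~(\ref{duh}). Dropping the corrections in Eqs.~(\ref{lens}) and (\ref{flight}) costs $O(\sigma^2n^{8\eta})$ and $\varsigma^2n^{O(\eta)}$. This gives $F$, and hence $F^{-1}\propto F^3$.

For the plates we apply a weak Rabi field during free twisting. Evolve under $\nu[B_1-\beta(s)\sin\phi]$ for $|s|\le s_1=15\eta\ln n$, and apply the free twist $D(e^{-\nu s_1})$ before and after. Since $\sin\phi=\sgn(u)\sech(\ln|u|)$, the rotor evolution is exactly $e^{i\Phi}$ with
\begin{equation}\label{Phi}
\Phi(u)=\sgn(u)\int_{-s_1}^{s_1}\beta(s)\sech(\nu s+\ln|u|)\,\nu\,ds .
\end{equation}
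A confined state has $\sup|\psi|^2\le\|\psi\|\,\|p\psi\|=O(n^\eta)$. Its norm outside the region
\begin{equation}\label{region}
n^{-3\eta}\le|u|\le n^{2\eta}
\end{equation}
is therefore $O(n^{-\eta})$. Suppose that $|\beta(s)|\le n^{10\eta}(1+|s|)$. Inside the region, and within a constant factor of it, extending the integral to the whole line changes $\Phi$ by $O(n^{-\eta})$. The choices $\pi\beta=a$, $-as$, and $-a\sin ks$ then give
\begin{align}
\Phi_1&=a\sgn u,\nonumber\\
\Phi_2&=(a/\nu)\sgn(u)\ln|u|,\\
\Phi_3&=a\sech(\pi\kappa/2)\sgn(u)\sin(\kappa\ln|u|).\nonumber
\end{align}
These include the first and third plates in Eq.~(\ref{plates}).

The other two are differences of conjugated plates. Take $\Phi_2$ with amplitude $n^{10\eta}$, and conjugate one copy by $T'(f)$ with $f=\nu a\,n^{-10\eta}$ and $|a|\le n^\eta$. In the region (\ref{region}),
\[
\Phi_2\Big(\frac{u}{1-fu}\Big)-\Phi_2(u)=a|u|+O(n^{-4\eta}).
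\]
Next take $\Phi_3$ with amplitude $n^{2\eta}$, and put
\[
f=\kappa^{-1}\arcsin\big[\tfrac12\lambda\,n^{-2\eta}\cosh(\pi\kappa/2)\big].
\]
The argument of the arcsine tends to zero uniformly for complex $|\nu|\ge0.9$, so Claim 1 applies to $D(e^{\pm f})$. We find
\[
\Phi_3(e^fu)-\Phi_3(e^{-f}u)=\lambda\sgn(u)\cos(\kappa\ln|u|).
\]

In these constructions we keep $s_1$ finite until the last step. Every multiplier is then smooth on the circle, with its first three derivatives bounded by $n^{O(\eta)}$. Every intermediate state has $\|\psi\|_3=n^{O(\eta)}$. For small $\eta$, Claim 1 applies and the error (\ref{duh}) is $n^{-2+O(\eta)}$. This proves Claim 2.

\section{Maximal entanglement within a window of atom numbers}
\label{s:window}

\textbf{Claim 3.} \emph{There is a fast sequence $V$ that acts on $\mathcal C_N$ as $e^{i\pi X/4}$, up to a phase and an error $O(n^{-c})$, for all $n\le N\le5n$.}

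We first perform this gate on two diffraction orders of a small wave packet. We then map those two orders onto $\Up$ and $\Dn$.

\subsection{A beam splitter for two diffraction orders}

Let $g_w(u)=(\pi w^2)^{-1/4}e^{-u^2/2w^2}$. For integer $r$ define
\begin{equation}
\psi_r(u)=e^{ir\kappa\ln u}\,g_{1/\sqrt k}(u-1)\,\xi(u),
\end{equation}
where $\xi$ is a smooth cutoff equal to 1 for $|u-1|\le1/4$ and to 0 for $|u-1|\ge1/2$. We show that, up to an error $O(n^{-c})$ uniform in $r$, the momentum of $\psi_r$ satisfies
\begin{equation}\label{band}
\Delta\equiv|p-r\kappa|<\tfrac14\kappa\max(1,|r|).
\end{equation}

Restricting $\psi_r$ to $|u-1|\le1/20$ costs $O(e^{-ck})$. Suppose that $p$ violates (\ref{band}). Deform the Fourier integral to three sides of a rectangle of height $1/48$, on which ${\rm Im}\,u$ has the sign opposite to $p-r\kappa$. In this rectangle $|1/u-1|\le1/8$, so
\[
|e^{ir\kappa\ln u-ipu}|\le e^{-\Delta|{\rm Im}\,u|/2}.
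\]
Using $\Delta\ge\kappa/4\ge k/24$, the horizontal side contributes $O(k^{1/4}e^{-\Delta/192})$. The vertical sides contribute $O(k^{1/4}e^{-k/1000}/\Delta)$. Squaring and integrating over $\Delta\ge k/24$ gives the assertion.

Now consider states $\sum_rc_r\psi_r$ in which $c_r$ is a fixed sequence with $\sum(1+|r|)|c_r|<\infty$. They are confined. We describe gates by their action on the sequence space, whose orthonormal basis we write as $|r)$. The last plate in Eq.~(\ref{plates}) acts as a grating,
\begin{equation}
A|r)=\sum_l i^l\mathcal J_l(\lambda)\,|r+l),
\end{equation}
where $\mathcal J_l$ is a Bessel function. Claim 2 also provides
\[
e^{ia\sgn(p-f)}=F^{-1}T(f)\,e^{ia\sgn u}\,T(-f)F .
\]
For $f=\pm\kappa/2$ and $\pm3\kappa/2$, Eq.~(\ref{band}) shows that this gate multiplies each $\psi_r$ by a phase, up to $O(n^{-c})$. In particular, every intermediate state is that close to a confined one. Products of these gates give $e^{ia\Pi_0}$ and $e^{ia\Pi_1}$, where $\Pi_0$ projects on $|0)$ and $\Pi_1$ on the span of $|\pm1)$.

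Choose $0<\lambda<1$ with $2\mathcal J_1(\lambda)^2=1/4$. This is possible because $\mathcal J_1(1)>0.44$. One round of amplitude amplification \cite{brassard},
\[
G=A(1-2\Pi_0)A^{-1}(1-2\Pi_1)A,
\]
then gives exactly
\begin{equation}
G|0)=-2\Pi_1A|0)=-\frac{i}{\sqrt2}\big[\,|1)+|-1)\,\big].
\end{equation}
Hence $Ge^{i\pi\Pi_0/2}G^{-1}$ acts on the pair $\psi_{\pm1}$ as the matrix $e^{i\pi X/4}$, up to a phase.

\subsection{Separation of the two orders}

It remains to find a fast sequence $E$ with
\begin{equation}\label{E}
E\psi_{1}\approx e^{i\vartheta}\Up,\qquad E\psi_{-1}\approx e^{i\vartheta}\Dn .
\end{equation}
The phase $\vartheta$ may depend on $N$, but must be common to both states. Then $V=E\,Ge^{i\pi\Pi_0/2}G^{-1}E^{-1}$ proves Claim 3.

Let $u_0=n^{\eta/2}$. By Eq.~(\ref{band}), the gate $e^{-iu_0|p|}=F^{-1}e^{-iu_0|u|}F$ translates $\psi_{\pm1}$ by $\pm u_0$. We next apply two translated plates with total phase
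\[
\kappa\sgn(u+u_0)\ln|u+u_0|-\kappa\sgn(u-u_0)\ln|u-u_0| .
\]
On each packet, one term removes the factor $e^{\pm i\kappa\ln(u\mp u_0)}$. The other term equals $\kappa\ln2u_0+O(\kappa/u_0)$ on both packets.

The operation $D(1/u_0)T(-1)$ now produces $g_{2w_0}(u\mp1)$, where $w_0=1/(2u_0\sqrt k)$. These states equal $e^{\mp i\pi L/2}g_{w_0}$ up to $O(w_0)$, since in the variable $\phi$ both expressions approximate a positive Gaussian of width $2w_0$ at $\pm\pi/2$. After the rotation $e^{i\pi L/2}$, the two orders have become
\begin{equation}
g_{w_0}\quad\text{and}\quad Rg_{w_0},\qquad R=e^{i\pi L},
\end{equation}
with a common phase. We call them the near and the far packet. Note that $R^2=(-1)^N$ and $D(\rho)Rg_v=Rg_{v/\rho}$.

\subsection{Focusing onto product states}

Let $|\pm\rangle=(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$. By Stirling's formula, the amplitudes of $|+\rangle^{\otimes N}$ equal $(2/\pi N)^{1/4}e^{-m^2/N}$ up to $O(N^{-1/2})$ in norm. The corresponding wave function is proportional to $e^{-N\phi^2/4}$. Thus
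\begin{equation}\label{coh}
|+\rangle^{\otimes N}\approx g_{w_*},\qquad w_*=(2n\nu)^{-1/2}.
\end{equation}
We reduce the width from $w_0$ to $w_*$ in $M=\lceil2/\eta\rceil$ steps, each by the factor $\Lambda=(w_0/w_*)^{1/M}$. For large $n$ we have $n^{1/(4M)}\le\Lambda\le n^{\eta/4}$.

Consider a step from $w$ to $w'=w/\Lambda$, so that $w\le n^{-\eta/2}$ and $1/w'=O(\sqrt n)$. Put $\tau=ww'$, for which $F_\tau g_w\propto g_{w'}$. Let $\tilde F$ be the actual sequence of lens (\ref{lens}), flight (\ref{flight}), and lens. We take $\alpha$ to be the value of $1/(\ell\Lambda^2\tau)$ at $\nu=1$. Then $\sigma$ is of order $\Lambda$, and $\varsigma\le1$. Both depend on $\nu$ as fixed powers, so their logarithms have the form required in Claim 1.

We bound the errors for the inputs $g_w$ and $Rg_v$, where $v=w$ or $w'$. During the ideal evolution (\ref{F}), the near packet is a centered Gaussian with $\|u\psi\|=O(w)$ and $\|p\psi\|=O(1/w')$. By Wick's theorem, each factor $u$ or $p$ in a product contributes at most these amounts to the norm. For the far packet we use $\|g_v\|_r=O[(v+1/v)^r]$.

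\emph{Dilations.} For every dilation that occurs, each factor $L$ contributes $O(\sqrt{\Lambda/t_0}+\Lambda\sqrt n)=O(n^{0.6})$, by Eq.~(\ref{dil}). Both packets stay tame.

\emph{Lens pulses.} During a pulse, $L$ changes by at most $\alpha\ell\sin\phi$, and $\alpha\ell=O(\Lambda^{-3}w'^{-2})$. On either dilated packet, a factor $L$ contributes $O(\Lambda/w')$ and a factor $\sin\phi$ contributes $O(\Lambda w)$. Hence $\|\psi_s\|_2=O(\Lambda^2/w'^2)$, and the error (\ref{duh}) is $O(\Lambda^{-1}w'^{-4}n^{-2})=O(1/\Lambda)$.

\emph{Near packet.} The correction in Eq.~(\ref{lens}) costs $O(\sigma^2w^4/\tau)=O(\Lambda^3w^2)=O(n^{-\eta/4})$. The correction in Eq.~(\ref{flight}) costs $O(\tau w^2/w'^2)=O(\Lambda w^2)$.

\emph{Far packet.} On $Rg_{v/\sigma}$, the factor $1+\cos\phi$ contributes $O(w^2/\sigma^2)$. Each lens therefore acts as the phase $e^{-i\alpha\ell}$, with error $O(\Lambda^{-3})$. The flight acts as the identity, with error
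\[
t_0\|L^2g_{v/\varsigma}\|=O\big[\tau w^2+t_0^2/(\Lambda w'^4)\big]=O(w^2+n^{-0.2}).
\]

All these errors are $O(n^{-c})$. We conclude that
\begin{equation}
\tilde Fg_w\approx e^{i\vartheta_1}g_{w'},\qquad
\tilde FRg_v\approx e^{i\vartheta_2}Rg_v,
\end{equation}
with the same $\vartheta_2$ for both values of $v$. The sequence $R\tilde FR^{-1}\tilde F$ thus narrows both packets and gives both the phase $\vartheta_1+\vartheta_2$, for either parity of $N$.

After $M$ steps, Eq.~(\ref{coh}) shows that the packets are $|+\rangle^{\otimes N}$ and $(i|-\rangle)^{\otimes N}$. One fixed rotation takes the single atom states $|+\rangle$ and $i|-\rangle$ to $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$, with a common phase. This establishes Eq.~(\ref{E}) and Claim 3.

\section{Extension to an arbitrary range of atom numbers}
\label{s:all}

We have no control over $V$ outside its window. We therefore use it only in the combination $V^{-1}PV$. The gate $P$ will imprint a phase for selected atom numbers, and will do nothing for the others, so that $V$ cancels. From now on $N$ is any number up to $N_1$.

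\subsection{A number selective phase}

Define a smooth step, and a window function, by
\begin{align}
\Theta_n(z)&=\tfrac12+\tfrac12\operatorname{erf}\big[4\sqrt{\ln n}\,(z-\tfrac32)\big],\nonumber\\
f_n(z)&=\Theta_n(z)-\Theta_{2n}(z/2).\label{fn}
\end{align}
We also need the even functions
\begin{align*}
\zeta(z)&=1-\Theta_n(z)-\Theta_n(-z),\\
\gamma(z)&=\theta\,[f_n(z)-f_n(-z)]/z .
\end{align*}
Up to $O(1/n)$, we have $\zeta(0)=1$, $\zeta=0$ for $|z|\ge2$, and $\gamma=0$ unless $1<|z|<4$. The last two statements also hold for the first two derivatives.

The Fourier transforms of $\zeta$ and $\gamma$ decay as $e^{-s^2/(64\ln n)}$, up to logarithmic factors. They and their derivatives of each fixed order are $O(\ln n)$. We cut them off smoothly between $|s|=16\ln n$ and $17\ln n$. This changes $\zeta$, $\gamma$, and their first two derivatives by $O(1/n)$, and we keep the same names.

The interactions $\pm J_z^2$, together with any field, can be simulated by alternating rotated copies of $Q$, as in the derivation of Eq.~(\ref{t0}). A fine enough alternation makes the error smaller than $1/n$ for all $N\le N_1$, at no cost in duration. The phases due to $\vec J^{\,2}$ cancel below, because each twist is accompanied by its inverse.

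Put $\mu=2/n$ and $(x,y,z)=\mu\vec J$, so that $[x,y]=i\mu z$. Write $\gamma(z)=\int\beta(s)e^{isz}ds$. Evolve under $J_z^2-\frac12n\epsilon\beta(nt)J_y$ for $|nt|\le18\ln n$, and undo half of the free twist on each side. The result is
\begin{equation}
S(\epsilon)=\mathcal T\exp\Big[\frac{i\epsilon}{2\mu}\int\beta(s)\,y(s)\,ds\Big],
\end{equation}
where $x(s)+iy(s)=e^{isz/2}(x+iy)e^{isz/2}$. Define
\begin{equation}
K_1=S(\epsilon)S(-\epsilon)^{-1}=1+i\epsilon\,\hat a_1/\mu+\cdots .
\end{equation}
If operator ordering is ignored, $\hat a_1$ is the function $y\gamma(z)$. With other axes, and with $\zeta$ in place of $\gamma$, we construct $K_2$ and $K_3$ in the same way. Their generators $\hat a_2$ and $\hat a_3$ correspond to $z\zeta(y)$ and $y\zeta(x)$.

Each of these three functions is supported in a slab, and the slabs meet in a bounded set. We select that set with a double group commutator,
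\begin{equation}
P=K_{12}K_3K_{12}^{-1}K_3^{-1},\quad K_{12}=K_1K_2K_1^{-1}K_2^{-1}.
\end{equation}
As a power series in $\epsilon$, $P=1+i\epsilon^3\Gamma/\mu+\cdots$, where
\begin{equation}
\Gamma=(i\mu)^{-2}\,[[\hat a_1,\hat a_2],\hat a_3].
\end{equation}

To estimate the remainder, call a monomial any product of a bounded number of factors $x$, $y$, $z$, $e^{isx}$, $e^{isy}$, and $e^{isz}$, with $s=O(\ln n)$. The identity
\[
[B,e^{isz}]=is\int_0^1e^{ivsz}[B,z]\,e^{i(1-v)sz}\,dv
\]
shows that the commutator of two monomials is $\mu$ times an integral of monomials, with total weight $O(\ln^2n)$. Let $q$ denote a sufficiently large fixed power of $(1+N/n)\ln n$. Then $r$ nested commutators, with $r\le3$, give an operator of norm $O(\mu^rq)$. Reordering a monomial changes it by $O(\mu q)$.

The gate $P$ is the final value of a time ordered exponential $P_s=\mathcal T\exp[i\epsilon\int^s\hat a(s')\,ds'/\mu]$, where $\hat a(s)$ is a sum of monomials. Hence
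\[
P^{-1}\partial_\epsilon P=\frac i\mu\int P_s^{-1}\hat a(s)P_s\,ds .
\]
Expand the conjugation through second order in $\epsilon$. The remainder is an integral of unitarily conjugated triple commutators, and contributes $O(\epsilon^3q/\mu)$. The retained terms form the Taylor polynomial of the left side, which is $3i\epsilon^2\Gamma/\mu$. Integrating up to $\epsilon=\mu^{1/3}$, the value we use from now on, gives
\begin{equation}\label{PG}
\|P-e^{i\Gamma}\|=O(n^{-1/3}q).
\end{equation}
Fix $0<\delta<1$ so small that $q=O(n^{1/6})$ for $N\le n^{1+\delta}$.

Up to $O(\mu q)$, the operator $\Gamma$ is the Poisson bracket
\[
\{\{y\gamma(z),z\zeta(y)\},y\zeta(x)\},
\]
with $\{x,y\}=z$ and cyclic permutations. Each term is a polynomial times a product $\Sigma=\zeta^{(r_1)}(x)\zeta^{(r_2)}(y)\gamma^{(r_3)}(z)$, with $r_i\le2$. There are three cases.

For $N\le n$, the spectrum of $z$ lies in $[-1,1]$. Hence $\Sigma=O(q/n)$ and $P\approx1$ in operator norm.

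For $5n\le N\le n^{1+\delta}$, move each factor of $\Sigma$ in turn to the left. For any normalized $\psi$, the norms of $x\Sigma\psi$, $y\Sigma\psi$, and $z\Sigma\psi$ are then at most 2, 2, and 4 times $\|\Sigma\psi\|$, up to $O(q/n)$. But $x^2+y^2+z^2\ge(N/n)^2\ge25$, whereas $2^2+2^2+4^2=24$. Again $\Sigma=O(q/n)$ and $P\approx1$ in operator norm.

For $n\le N\le5n$, the states $\Up$ and $\Dn$ have $z=\pm N/n$ and $\|x\psi\|,\|y\psi\|=O(n^{-1/2})$. The inner bracket is $x[\gamma(z)\zeta(y)-yz\gamma'(z)\zeta'(y)]$, so the double bracket equals $z\gamma(z)\zeta(0)^2$ at $x=y=0$. Therefore
\begin{equation}\label{PZ}
P\approx\exp[i\theta f_n(N/n)Z]\quad\text{on }\mathcal C_N .
\end{equation}

\subsection{Much larger condensates}

For $N\ge n^{1+\delta}$ the estimate (\ref{PG}) is no longer sufficient. We show instead that $P$ does nothing to states far from the three slabs, and that the condensate can be held in such a state.

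\textbf{Claim 4.} \emph{Let $N\ge n^{1+\delta}$. If a normalized $\psi$ is supported in $N/4\le|J_z|\le N/3$, then $K_1\psi=\psi+O(1/N)$. The same holds for $K_2$ and $K_3$ with $J_y$ and $J_x$.}

We use the iterative form of the adiabatic theorem \cite{nenciu}. Multiply the drive on both sides by a smooth cutoff in $|m|/N$, equal to 1 on $[0.2,0.4]$ and supported in $[0.15,0.45]$. Let $\mathcal M(a)$ be the class of Hermitian matrices of bounded bandwidth whose elements have the form
\[
\langle m+r|B|m\rangle=a\,b_r(m/N,nt).
\]
The functions $b_r$ and all their derivatives are bounded. They vanish unless $0.1<|m|/N<0.49$, and they vanish near both ends of the pulse. Expanding in $1/N$ shows that $i$ times a commutator of elements of $\mathcal M(a)$ and $\mathcal M(a')$ lies in $\mathcal M(aa'/N)$. The cut off drive lies in $\mathcal M(nN)$.

Suppose that the Hamiltonian is $J_z^2+H_d+H_o$, where $H_d\in\mathcal M(nN)$ is diagonal, and $H_o\in\mathcal M(a)$ is off-diagonal with $a\le nN$. The relevant energy differences $(m+r)^2-m^2$ are of order $N$. The equation $i[\Xi,J_z^2]=-H_o$ thus has a solution $\Xi\in\mathcal M(a/N)$.

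Transforming the state by $e^{i\Xi}$ removes $H_o$. The leading new terms, $\dot\Xi$ and the commutators of $\Xi$ with $H_d$ and $H_o$, lie in $\mathcal M(an/N)$. Each further commutator gains at least another factor $n/N$, and the remainder of the commutator series is bounded by the first omitted terms. Since $n/N\le N^{-\delta/2}$, a fixed number of terms and of iterations makes the Hamiltonian diagonal up to $O(N^{-3})$.

At any time, the evolution operator is therefore a diagonal unitary followed by a fixed number of factors $e^{-i\Xi}$, up to $O(N^{-3})$. Each $\Xi$ has bounded bandwidth and norm $O(n)$. Its exponential series shows that the amplitude for changing $m$ by a fixed fraction of $N$ is smaller than any power of $1/N$. The state thus stays in $0.21\le|m|/N\le0.39$ up to $O(N^{-3})$, and removing the cutoff costs $O(1/N)$.

At the end of the pulse every $\Xi$ vanishes, so $S(\epsilon)$ acts on these states as a diagonal matrix. The operator $S(-\epsilon)=e^{i\pi J_z}S(\epsilon)e^{-i\pi J_z}$ acts as the same diagonal matrix. The two cancel in $K_1$, which proves Claim 4.

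We now modify $V$ so that a large condensate is self-trapped. Let $R_0$ rotate the $z$ axis into the $x$ axis, and let $R_1$ rotate the $x$ axis into $\vec e=(1,1,1)/\sqrt3$. The sequence $R_1^{-1}VR_0^{-1}$ is fast. Write each of its rotations as $e^{-i\vec h\cdot\vec J/n}$ with $|\vec h|\le2\pi n$, and split the generator as
\begin{equation}
\vec h\cdot\vec J=\tfrac12(\vec h\cdot\vec J+Q)+\tfrac12(\vec h\cdot\vec J-Q).
\end{equation}
Replace the rotation by $\lceil n^{\delta/2}\rceil$ Suzuki steps of fixed order $r\ge4/\delta$. Call the resulting sequence $V'$, and put $\tilde V=R_1V'R_0$. Its duration is still $O(\ln n/n)$. For $N\le5n$, Eq.~(\ref{suz}) gives $\|\tilde V-V\|=O(\ln n/n)$.

Throughout $V'$ the Hamiltonian has the form $\pm[Q+\vec b(t)\cdot\vec J]$. The size and the total variation of $\vec b$ are $O(n^{1+\delta/2}\ln n)$. The mean of $Q+\vec b\cdot\vec J$ changes only through changes of $\vec b$. Hence $\langle Q\rangle$ changes by $O(Nn^{1+\delta/2}\ln n)$.

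Now $Q=\vec J^{\,2}-2J_y^2-J_z^2$, and states in $R_0\mathcal C_N$ have $J_y^2+J_z^2=N/2$. For $N\ge n^{1+\delta}$, every normalized $\psi\in\tilde V\mathcal C_N$ therefore satisfies $\|J_\perp\psi\|=O(Nn^{-\delta/5})$ for the spin components perpendicular to $\vec e$. Decomposing $J_x$, $J_y$, and $J_z$ along and across $\vec e$ gives
\begin{equation}
\|(J_i^2-N^2/12)\psi\|=O(N^2n^{-\delta/5}),\quad i=x,y,z.
\end{equation}
Since $1/16<1/12<1/9$, the state is within $O(n^{-\delta/5})$ of each of the three subspaces in Claim 4. Thus $P\psi\approx\psi$.

\subsection{The complete sequence}

We have $e^{-i\pi X/4}Ze^{i\pi X/4}=-Y$, and $f_n(N/n)=O(1/n)$ outside the window. Claim 3, Eq.~(\ref{PZ}), and the three ranges of $N$ in which $P$ acts trivially now combine to give
\begin{equation}\label{block}
\tilde V^{-1}P\tilde V\approx\exp[-i\theta f_n(N/n)Y]\quad\text{on }\mathcal C_N
\end{equation}
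for \emph{all} $N\le N_1$. This block lasts $O(\ln n/n)$.

Apply it for $n_i=2^{i-1}N_0$, with $i=0,\dots,i_1-1$, where $n_{i_1}\ge N_1$. The ideal blocks commute. By Eq.~(\ref{fn}), their angles form a telescoping sum:
\[
\sum_if_{n_i}(N/n_i)=\Theta_{n_0}(N/n_0)-\Theta_{n_{i_1}}(N/n_{i_1}).
\]
For $N_0\le N\le N_1$, the right side is $1+O(1/N_0)$. The total error is $\sum_iO(n_i^{-c})=O(N_0^{-c})$, and the total duration is $\sum_iO(\ln n_i/n_i)=O(\ln N_0/N_0)$. Neither bound involves $N_1$. This proves Eqs.~(\ref{time}) and (\ref{main}) for large $N_0$. Increasing $C$ covers the remaining values.

\section{Detection with a fluctuating atom number}

The Hamiltonian conserves $N$, and Eq.~(\ref{main}) is uniform in $N$. The result therefore applies to every mixture or superposition of atom numbers in $[N_0,N_1]$. For $\theta=\pi/4$, in the Fock basis of the two modes,
\begin{equation}
\sum_Nc_N|N,0\rangle\;\longrightarrow\;\sum_Nc_N\frac{|N,0\rangle+|0,N\rangle}{\sqrt2},
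\end{equation}
with error $O(N_0^{-c})$. This settles, for the pulsed model, the number averaging problem raised in Ref.~\cite{zhang}.

The time reversal test of Refs.~\cite{zhang,micheli} also becomes independent of $N$. As in Ref.~\cite{zhang}, assume that the $N$ atom state $\rho_N$ is supported on $\mathcal C_N$, and let it occur with probability $p(N)$. Apply the inverse of the preparation sequence. The probability of finding $J_z>0$ is then
\begin{equation}\label{det}
\frac12+\sum_Np(N)\,{\rm Re}\,\langle{\Uparrow}|\rho_N|{\Downarrow}\rangle+O(N_0^{-c}).
\end{equation}
Up to the stated error, this is the mean GHZ fidelity. It equals 1 for the GHZ state and $1/2$ for the incoherent mixture. The final state lies close to $\mathcal C_N$, so the detector need only tell which internal state holds the atoms. It does not have to count them.

Our construction also improves the error of GHZ encoding for known $N$. Take $n=N$, and couple one data qubit to the ensemble for a time $O(1/N)$. The sequence
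\begin{equation}
V^{-1}\exp\big[i\pi(1-\sigma_z^{(0)})J_z/2N\big]\,V
\end{equation}
leaves $|0\rangle\Up$ unchanged and takes $|1\rangle\Up$ to $|1\rangle\Dn$, with error $O(N^{-c})$. It uses bounded two-body couplings and takes time $O(\ln N/N)$. The inverse polylogarithmic error of Ref.~\cite{shou} is thus replaced by an inverse power of $N$.

\section{Limitations and advantages}

The result is asymptotic. We have not optimized the constants, and the proof gives a small $c$ and a large $C$. We make no claim about the performance of this particular sequence at present atom numbers.

We have assumed the two mode approximation with a coupling $\chi$ that is known and independent of $N$. A mode function that changes with density would violate this assumption. Spontaneous emission from the molecular level, atom loss, and pulse errors are not included. Rotations are taken to be instantaneous, and their number grows with $N_1$, although the duration and the error do not.

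The main advantage is that the range of atom numbers does not enter the time or the error. These depend only on its lower end, and the time has the same order as the lower bound for a known atom number. No atom is addressed individually, and no ancilla or measurement is needed for the preparation.

Finally, the scheme is not tied to the molecular coupling. Since $2J_x^2+J_z^2=\vec J^{\,2}+Q$, rapid rotations convert one-axis twisting into two-axis twisting \cite{liu}. Equations~(\ref{time}) and (\ref{main}) therefore also hold for a $J_z^2$ interaction, with three times the duration and up to an overall phase for each $N$.

\end{document}
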